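# Convergence of the discrete dipole approximation and its exact range of stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The discrete dipole approximation (DDA) has been a standard method for electromagnetic scattering since 1973, but its convergence has remained an open problem. We prove that it converges and determine exactly when it is stable. For a homogeneous passive Lipschitz scatterer of any shape, at any frequency, the DDA is stable if and only if the permittivity avoids $(-\infty,\varepsilon_-]\cup[\varepsilon_+,\infty)$. The thresholds $\varepsilon_-\approx0.0944$ and $\varepsilon_+\approx11.79$ are given by explicit series. We also treat inhomogeneous anisotropic media, prove error estimates, and identify the limit of the spectra of the DDA matrices. In the unstable range, the energy-conserving DDA has divergent scattering amplitudes for Baire-generic permittivity.

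## 1. Introduction

### 1.1 The method

Fix $k>0$ and a nonempty bounded open set $\Omega\subset\mathbb R^3$ with $|\partial\Omega|=0$. We work in $L^2(\mathbb R^3;\mathbb C^3)$, extend functions by zero, and write $P$ for multiplication by $1_\Omega$. Inner products are linear in the first argument. Put
$$g_k(x)=\frac{e^{ik|x|}}{4\pi|x|},\qquad K_k(x)=-(\nabla\nabla^{T}+k^2)g_k(x)\quad(x\neq0).$$
Let $\mathcal K_k$ be principal value convolution with $K_k$, and let $A_k=P\mathcal K_kP$. Then
$$(\tfrac13+\mathcal K_k)u=-(\nabla\operatorname{div}+k^2)\,g_k*u .$$
In particular $\frac13+\mathcal K_0$ is the orthogonal projection onto gradients, so $-\frac13\le A_0\le\frac23$.

Scattering of an incident field $f$ by a body with permittivity $\varepsilon$ is described by
$$BE:=E+(\tfrac13+A_k)(\varepsilon-1)E=f\quad\text{in }\Omega. \tag{1}$$

For $0<h\le1$ choose a grid $x_m=x_0+hm$, $m\in\mathbb Z^3$, whose origin may depend on $h$. Let $C_m$ be the cube of side $h$ centred at $x_m$, and put
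$$Z_h=\{m:x_m\in\Omega\},\qquad \Omega_h=\bigcup_{m\in Z_h}C_m .$$
Let $X_h$ be the space of fields that are constant on each cube and vanish outside $\Omega_h$. The orthogonal projections $P_h$ onto $X_h$ converge strongly to $P$. Define, on $X_h$,
$$(T_{h,k}u)_m=h^3\sum_{n\in Z_h\setminus\{m\}}K_k(x_m-x_n)u_n+d_{h,m}u_m,$$
and extend $T_{h,k}$ by zero on $X_h^\perp$. The DDA is the linear system
$$B_hE_h:=E_h+(\tfrac13+T_{h,k})(\varepsilon_h-1)E_h=f_h\quad\text{in }X_h, \tag{2}$$
where $\varepsilon_h$ and $f_h$ are obtained by sampling at the $x_m$. It is **stable** if $\|B_h^{-1}\|$ is bounded for all sufficiently small $h$.

We allow any $3\times3$ diagonal blocks with $\max_m|d_{h,m}|=O(h)$. This includes the original method of Purcell and Pennypacker [PP], where $d_{h,m}=0$, and the usual $O(h^2)$ corrections to the polarizability. It also includes Draine's energy-conserving radiative reaction term [D],
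$$d_{h,m}=-\frac{ik^3h^3}{6\pi}. \tag{RR}$$

For a plane wave $f=p\,e^{ik\eta\cdot x}$, with unit vectors $p\perp\eta$, put $u=(1-\varepsilon)E$. The scattering amplitude in the direction $\omega\in S^2$ is
$$\mathcal A(\omega,\eta)p=-\frac{k^2}{4\pi}(I-\omega\omega^T)\int e^{-ik\omega\cdot x}u(x)\,dx.$$
The DDA amplitude $\mathcal A_h$ is the corresponding Riemann sum for $u_h=(1-\varepsilon_h)E_h$.

If $\varepsilon\ne1$ is a constant scalar, (1) and (2) become
$$(\lambda-A_k)u=Pf,\qquad(\lambda-T_{h,k})u_h=f_h,\qquad \lambda=\frac1{1-\varepsilon}-\frac13. \tag{3}$$

### 1.2 What was known

Yurkin, Maltsev and Hoekstra [YMH] estimated the consistency error. Their analysis needs a uniform bound on the inverse matrix, which was not proved. Point-dipole systems have also been related to (1) in effective medium theory, in dilute regimes [CS].

The strongest results I know of are due to Costabel, Dauge and Nedaiasl [CDN], for $k=0$ and constant $\varepsilon$. They proved that the lattice operator
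$$(\mathcal Tu)_m=\sum_{n\ne m}K_0(m-n)u_n$$
is bounded on $\ell^2(\mathbb Z^3;\mathbb C^3)$. This gives static stability for $\lambda$ outside the closure of its numerical range. They found that this range is larger than $[-\frac13,\frac23]$ and located its endpoints numerically. They left three questions open.

* **Convergence.** To their knowledge "there does not exist any error estimate or convergence proof for this method".
* **Nonzero frequency.** They deferred stability for $k\ne0$ to future work, and expected the high-contrast instability to persist.
* **Spectra.** They noted that the observed spectral behaviour of the DDA matrices "still awaits a precise description and proof".

The bottom of the spectrum of $\mathcal T$ is the Luttinger–Tisza ground state energy of the cubic dipole lattice. That ground state is known through reflection positivity [FS, G]. I know of no earlier proof identifying the top of the spectrum.

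### 1.3 Results

With the convention $r/\sinh r=1$ at $r=0$, define
$$\Lambda_-=-\sum_{q\in(\pi,\pi)+2\pi\mathbb Z^2}\frac{|q|}{\sinh|q|}\approx-0.4260,\qquad
\Lambda_+=-\frac13+\sum_{q\in2\pi\mathbb Z^2}\frac{|q|}{\sinh|q|}\approx0.7709.$$
The first terms already show that $\Lambda_-<-\frac13$ and $\Lambda_+>\frac23$. Put
$$J=[\Lambda_-,\Lambda_+],\qquad\kappa_\pm=\Lambda_\pm+\tfrac13,\qquad\varepsilon_\mp=1-1/\kappa_\pm,\qquad\Sigma=(-\infty,\varepsilon_-]\cup[\varepsilon_+,\infty).$$
In (3), $\lambda\in J$ if and only if $\varepsilon\in\Sigma$.

**Main Theorem.** *Let $\Omega$ be Lipschitz and let $\varepsilon$ be a constant with $\operatorname{Im}\varepsilon\ge0$. The DDA is stable if and only if $\varepsilon\notin\Sigma$. In that case $E_h\to E$ in $L^2$ for every incident plane wave, and $\mathcal A_h\to\mathcal A$ uniformly.*

This follows from Theorems 2 and 4 below, which rest on the following result.

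**Theorem 1.** *The spectrum of $\mathcal T$ is $J$.*

For matrix-valued $\varepsilon$ we use this condition: there are $M\in\mathbb R$ and $\delta>0$ such that
$$\operatorname{Re}\langle(\varepsilon(x)-\varepsilon_-)v,(\varepsilon_+-\varepsilon(x))v\rangle+M\operatorname{Im}\langle\varepsilon(x)v,v\rangle\ge\delta|v|^2 \tag{C}$$
for all $x\in\Omega$ and $v\in\mathbb C^3$. Taking $M$ large shows that (C) holds in each of the following cases:

* $\varepsilon$ is scalar, with values in a compact subset of $\{\operatorname{Im}z\ge0\}\setminus\Sigma$;
* $\varepsilon$ is Hermitian, with eigenvalues in a compact subset of $(\varepsilon_-,\varepsilon_+)$;
* $\varepsilon$ is bounded and $\operatorname{Im}\varepsilon$ is uniformly positive definite.

**Theorem 2 (convergence).** *Let $\varepsilon:\Omega\to\mathbb C^{3\times3}$ be bounded, continuous almost everywhere, and satisfy (C). Suppose $B$ is injective. Then $B$ is invertible and the DDA is stable. If $f_h\to Pf$ in $L^2$, then $E_h\to E$ in $L^2$. Moreover $\mathcal A_h\to\mathcal A$ uniformly.*

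Injectivity of $B$ is uniqueness for the physical problem. Lemma 9 verifies it in the cases we need.

**Theorem 3 (error estimates).** *Let $\Omega$ be a Lipschitz domain with connected boundary, and let $\varepsilon\notin\Sigma$ be a constant with $\operatorname{Im}\varepsilon\ge0$. Suppose that $\varepsilon$ is real or that $\partial\Omega$ is $C^1$. Then for small $h$, uniformly over incident plane waves,*
$$\|E_h-E\|\le Ch^{1/2},\qquad\sup_{\omega,\eta}|\mathcal A_h-\mathcal A|\le Ch.$$

**Theorem 4 (spectral pollution).** *The spectrum of $T_{h,k}|_{X_h}$ converges to $J\cup\sigma(A_k)$ in the Hausdorff metric. The points of $\sigma(A_k)\setminus J$ are isolated eigenvalues and are approximated with the correct algebraic multiplicity. Each neighbourhood of a point of $J$ contains at least $ch^{-3}$ eigenvalues for small $h$, with $c>0$ depending on the neighbourhood. In particular, the DDA is unstable for every constant $\varepsilon\in\Sigma$.*

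**Theorem 5 (the unstable range).** *Assume (RR), and let $\varepsilon$ be a real constant. Then (2) is uniquely solvable for every $h$, and the following hold.*

*(a) Given any sequence of grids with $h_n\to0$, there is a residual set of $\varepsilon\in\Sigma$ for which $\mathcal A_{h_n}$ has no limit in $L^2(S^2\times S^2)$.*

*(b) If $\Omega$ is Lipschitz, then for each fixed plane wave and each compact interval $\mathcal I\subset(0,\infty)\setminus\{1\}$,*
$$\int_{\mathcal I}\|(\mathcal A_h-\mathcal A)(\cdot,\eta)p\|_{L^2(S^2)}^2\,d\varepsilon\to0.$$

### 1.4 The idea

The strategy comes from the work of Bögli, Ferraresso, Marletta and Tretter [BFMT] on domain truncation for dissipative Maxwell systems. They trace spectral pollution to weakly null sequences of approximate solutions, which define the *limiting essential spectrum*. Discretely compact terms do not affect such sequences. Removing those terms confines pollution to a real set determined by a self-adjoint limit problem.

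After rescaling by $1/h$, the DDA is a domain truncation on $\mathbb Z^3$, and its self-adjoint limit problem is $\mathcal T$. We compute the resulting real set by a theta function inequality and show that eigenvalues accumulate on all of it. The proofs do not rely on theorems from [BFMT] or [CDN].

## 2. The dipole lattice: proof of Theorem 1

For $t>0$ and $s\in\mathbb R$, with sums over $\xi\in s+2\pi\mathbb Z$, put
$$\theta_t(s)=\sum e^{-t\xi^2},\qquad b_t(s)=\sum\xi e^{-t\xi^2},\qquad a_t(s)=\sum\xi^2e^{-t\xi^2},\qquad W_t=a_t\theta_t-b_t^2.$$
Note that $b_t(0)=b_t(\pi)=0$.

**Lemma 6.** *For all $t$ and $s$,*
$$\theta_t(\pi)\le\theta_t(s)\le\theta_t(0),\qquad W_t(s)\ge W_t(0)=a_t(0)\theta_t(0).$$

*Proof.* Let $\beta=1/(4t)$ and $q=e^{-\beta}$. Poisson summation and the Jacobi triple product give
$$\sqrt{4\pi t}\,\theta_t(s)=\sum_{n\in\mathbb Z}q^{n^2}e^{ins}=\prod_{n\ge1}(1-q^{2n})(1+2q^{2n-1}\cos s+q^{4n-2}).$$
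Each factor is a positive increasing affine function of $x=\cos s\in[-1,1]$. So $\theta_t$ is increasing and convex in $x$. This proves the first claim.

Next, with $\xi,\xi'\in s+2\pi\mathbb Z$,
$$W_t(s)=\tfrac12\sum_{\xi,\xi'}(\xi-\xi')^2e^{-t(\xi^2+\xi'^2)}=2a_{2t}(0)\theta_{2t}(s)+2a_{2t}(\pi)\theta_{2t}(s+\pi).$$
The second equality follows by summing over $(\xi\pm\xi')/2$. Thus $W_t$ is also convex in $x$. Its $x$-derivative at $x=1$ is $-W_t''(0)$, where primes denote $s$-derivatives. It therefore suffices to prove $W_t''(0)\ge0$.

We have $4t^2W_t=\theta_t\theta_t''-\theta_t'^2+2t\theta_t^2$. Let $\ell(\beta)=\log\sum_n e^{-\beta n^2}$, and let $\mathbb E$ denote expectation for weights proportional to $e^{-\beta n^2}$ on $\mathbb Z$. Differentiating twice at $s=0$ gives
$$\frac{4t^2W_t''(0)}{\theta_t(0)^2}=\mathbb En^4-(\mathbb En^2)^2-\beta^{-1}\mathbb En^2=\beta^{-2}(\beta\partial_\beta)^2\ell(\beta). \tag{4}$$
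Positivity of the last expression is known [FSt]; here is a short proof. Jacobi's identity $\ell(\beta)=\frac12\log(\pi/\beta)+\ell(\pi^2/\beta)$ shows that $(\beta\partial_\beta)^2\ell$ is invariant under $\beta\mapsto\pi^2/\beta$. So assume $\beta\ge\pi$. Then $\mathbb En^2\le2\sum_{n\ge1}n^2e^{-\pi n^2}<\frac1{10}$. Since $n^4\ge n^2$, the middle expression in (4) is at least $(1-\frac1{10}-\frac1\pi)\mathbb En^2>0$. ∎

**The symbol.** As in Ewald's method, used for this problem in [CDN], we expand the kernel in Gaussians. With $\gamma_t(x)=(4\pi t)^{-3/2}e^{-|x|^2/4t}$, we have $K_0(x)=-\int_0^\infty\nabla\nabla^T\gamma_t(x)\,dt$ for $x\neq0$. Poisson summation gives
$$-\sum_{m\ne0}\nabla\nabla^T\gamma_t(m)e^{im\cdot\tau}=M_t(\tau)-c_tI, \tag{5}$$
where
$$M_t(\tau)=\sum_{\xi\in\tau+2\pi\mathbb Z^3}\xi\xi^Te^{-t|\xi|^2},\qquad c_t=\frac{(4\pi t)^{-3/2}}{2t}.$$
The left side of (5) is exponentially small as $t\to0$, uniformly in $\tau$. Also $\int_1^\infty\|M_t(\tau)\|\,dt\le\sum_\xi e^{-|\xi|^2}\le C$. Hence
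$$F(\tau)=\int_0^\infty(M_t(\tau)-c_tI)\,dt$$
is bounded, and it is continuous off $2\pi\mathbb Z^3$. By Fubini's theorem its Fourier coefficients are $K_0(m)$ for $m\ne0$ and $0$ for $m=0$. So $\mathcal T$ is unitarily equivalent to multiplication by the real symmetric matrix $F$.

Write $\theta_j=\theta_t(\tau_j)$ and $\Theta=\theta_1\theta_2\theta_3$. Since $\operatorname{tr}M_t-3c_t=-\partial_t\big(\Theta-(4\pi t)^{-3/2}\big)$, we have
$$\operatorname{tr}F(\tau)=0\quad(\tau\notin2\pi\mathbb Z^3),\qquad\operatorname{tr}F(0)=-1. \tag{6}$$
Define $y_j=b_t(\tau_j)/\theta_j$ and $v_j=W_t(\tau_j)/\theta_j^2>0$. The sum defining $M_t$ factorizes, giving
$$M_t(\tau)=\Theta\,\big(yy^T+\operatorname{diag}(v_1,v_2,v_3)\big).$$

**Lower bound.** By Lemma 6,
$$\Theta v_1=\frac{W_t(\tau_1)}{\theta_1}\theta_2\theta_3\ge a_t(0)\theta_t(\pi)^2=M_t(0,\pi,\pi)_{11}.$$
The same bound holds for $\Theta v_2$ and $\Theta v_3$. Since $yy^T\ge0$, integration gives $F(\tau)\ge F_{11}(0,\pi,\pi)I$.

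**Upper bound.** Since $|y|^2I-yy^T\ge0$,
$$(\operatorname{tr}M_t)I-M_t\ge\Theta\operatorname{diag}(v_2+v_3,\ v_1+v_3,\ v_1+v_2).$$
By the arithmetic–geometric mean inequality and Lemma 6,
$$\Theta(v_2+v_3)\ge2\theta_1\sqrt{W_t(\tau_2)W_t(\tau_3)}\ge2\theta_t(\pi)a_t(0)\theta_t(0).$$
The other two entries obey the same bound. The right side is the value of $\operatorname{tr}M_t-(M_t)_{11}$ at $(\pi,0,0)$. Subtracting $2c_t$, integrating and using (6) gives $F(\tau)\le F_{11}(\pi,0,0)I$ for $\tau\notin2\pi\mathbb Z^3$.

**No gaps.** Follow the straight segments from $(\pi,0,0)$ to $(\pi,\pi,\pi)$ and then to $(0,\pi,\pi)$. On this path $F$ is continuous, and $F_{12}=F_{13}=0$ because $b_t(\pi)=0$. So $F_{11}$ is an eigenvalue of $F$, and it takes every value between the two bounds. Therefore
$$\sigma(\mathcal T)=[F_{11}(0,\pi,\pi),\,F_{11}(\pi,0,0)].$$

**The endpoints.** Use $a_t=-\partial_t\theta_t$ and integrate by parts. For $r>0$,
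$$\int_0^\infty(a_t(\pi)-a_t(0))e^{-tr^2}dt=\sum_{\xi\in2\pi\mathbb Z}\frac{r^2}{\xi^2+r^2}-\sum_{\xi\in\pi+2\pi\mathbb Z}\frac{r^2}{\xi^2+r^2}=\frac r2\Big(\coth\frac r2-\tanh\frac r2\Big)=\frac r{\sinh r}.$$
For $r=0$ the integral equals $1$. Since $a_t(\pi)-a_t(0)$ decays exponentially at both ends, we may sum under the integral to obtain
$$F_{11}(\pi,\tau')-F_{11}(0,\tau')=\sum_{q\in\tau'+2\pi\mathbb Z^2}\frac{|q|}{\sinh|q|}.$$
Cubic symmetry and (6) give $F(0)=-\frac13I$ and $F(\pi,\pi,\pi)=0$. Taking $\tau'=(0,0)$ and $\tau'=(\pi,\pi)$ identifies the endpoints as $\Lambda_+$ and $\Lambda_-$. ∎

## 3. Splitting the DDA matrix

Let $T_h$ be the operator $T_{h,0}$ with zero diagonal blocks. By homogeneity of $K_0$, it is the compression of $\mathcal T$ to $Z_h$. Thus $T_h$ is self-adjoint with spectrum in $J$. Put
$$R_h=T_{h,k}-T_h,\qquad R=A_k-A_0,\qquad \rho=K_k-K_0.$$
Let $\mathcal R$ be convolution with $\rho$, restricted to a fixed ball containing $\Omega$ and all $\Omega_h$. Write $v^y=v(\cdot-y)$.

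**Lemma 7.**

*(a) We have $T_h=P_h(\mathcal K_0+D_h)P_h$, where $D_hv=\sum_mD(m)v^{hm}$. The matrices $D(m)$ are real, symmetric, independent of $h$, and satisfy*
$$D(-m)=D(m),\qquad\sum_m(1+|m|)|D(m)|<\infty,\qquad\sum_mD(m)=0.$$
*Consequently $T_h\to A_0$ strongly.*

*(b) The operator $R$ is compact. Moreover $\|R_h-P_h\mathcal RP_h\|=O(h)$, $\|R_h-R\|\to0$, and $\|R_h\|_{HS}^2=O(h^{-1})$.*

*Proof.* (a) Let $Q$ be the unit cube centred at $0$, and let $\Gamma(m)=\int_{Q+m}\mathcal K_0(1_QI)\,dx$. By scaling, $P_h\mathcal K_0P_h$ has matrix $\Gamma(m-n)$. Put $D(m)=K_0(m)-\Gamma(m)$, with $K_0(0):=0$.

For large $m$ we have $\Gamma(m)=\int_Q\int_QK_0(m+x-y)\,dx\,dy$. The linear Taylor term integrates to zero, so $D(m)=O(|m|^{-5})$.

Each $D(m)$ is traceless, and $D(Om)=OD(m)O^T$ for every symmetry $O$ of the cube. So $D$ is even, and $\sum D(m)$ is a traceless multiple of the identity, hence zero. Finally, $D_hv=\sum D(m)(v^{hm}-v)\to0$ by dominated convergence.

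(b) We can write $g_k-g_0=\phi_1(|x|^2)+|x|\phi_2(|x|^2)$ with entire functions $\phi_1,\phi_2$. Hence, on bounded sets,
$$|\rho(x)|\le C|x|^{-1},\qquad|\nabla\rho(x)|\le C|x|^{-2}. \tag{7}$$
In particular $\mathcal R$ is Hilbert–Schmidt.

The diagonal blocks contribute $O(h)$ to the operator norm of $R_h$ and $O(h^{-1})$ to its squared Hilbert–Schmidt norm. The rest of $R_h$ has a kernel $\rho_h(x,y)$ on $\Omega_h\times\Omega_h$, equal to $\rho(x_m-x_n)$ on $C_m\times C_n$ for $m\ne n$ and to $0$ for $m=n$. By (7),
$$|\rho_h(x,y)|\le\frac C{|x-y|},\qquad\text{and}\qquad|\rho_h(x,y)-\rho(x-y)|\le\frac{Ch}{|x-y|^2}\ \text{ if }|x-y|\ge4h.$$
The first bound gives the Hilbert–Schmidt estimate. Both bounds and Schur's test give $\|R_h-P_h\mathcal RP_h\|=O(h)$. Since $\mathcal R$ is compact, $P_h\mathcal RP_h\to P\mathcal RP=R$ in norm. ∎

## 4. Stability and convergence

**Lemma 8.** *Let $\varepsilon$ be bounded and satisfy (C). Then $B_h^0=I+(\frac13+T_h)(\varepsilon_h-1)$ satisfies $\|B_h^0E\|\ge c\|E\|$ on $X_h$, with $c>0$ independent of $h$.*

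*Proof.* Put $G=\frac13+T_h$, $w=(\varepsilon_h-1)E$ and $f=E+Gw$. Since $G$ is self-adjoint,
$$\operatorname{Im}\langle\varepsilon_hE,E\rangle=\operatorname{Im}\langle w,E\rangle=\operatorname{Im}\langle w,f\rangle=O(\|E\|\|f\|).$$
By Theorem 1, $(\kappa_+-G)(G-\kappa_-)\ge0$. The definition of $\varepsilon_\pm$ gives
$$(\kappa_+-G)w=\kappa_+(\varepsilon_h-\varepsilon_-)E-f,\qquad(G-\kappa_-)w=f-|\kappa_-|(\varepsilon_+-\varepsilon_h)E.$$
The inner product of these two vectors is nonnegative, so
$$\operatorname{Re}\langle(\varepsilon_h-\varepsilon_-)E,(\varepsilon_+-\varepsilon_h)E\rangle\le C\|E\|\|f\|.$$
Now (C) gives $\delta\|E\|^2\le C\|E\|\|f\|$. ∎

**Proof of Theorem 2.** The functions $\chi_h=(\varepsilon_h-1)1_{\Omega_h}$ converge boundedly and almost everywhere to $(\varepsilon-1)1_\Omega$. By Lemma 7, $B_hP_h\to BP$ and $B_h^*P_h\to B^*P$ strongly.

Suppose stability fails. Then along some sequence $h\to0$ there are unit vectors $v_h\in X_h$ with $B_hv_h\to0$ and $v_h\rightharpoonup v\in L^2(\Omega)$. Strong convergence of the adjoints gives $Bv=0$, so $v=0$. Hence $\chi_hv_h\rightharpoonup0$, and Lemma 7(b) gives $R_h\chi_hv_h\to0$. But then
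$$B_h^0v_h=B_hv_h-R_h\chi_hv_h\to0,$$
which contradicts Lemma 8. This proves stability.

Passing to the limit in $\|B_h^*P_hv\|\ge c\|P_hv\|$ shows that $B^*$ is bounded below. So $B$ is onto, and hence invertible. Also
$$E_h-P_hE=B_h^{-1}(f_h-B_hP_hE)\to0.$$

Thus the uniformly bounded operators $B_h^{-1}P_h$ converge strongly, and therefore uniformly on compact sets. The plane waves form a compact subset of $L^2$ of any ball, and they satisfy $\|f_h-P_hf\|\le Ch$. So $u_h\to u$ uniformly over plane waves, and $\mathcal A_h\to\mathcal A$ uniformly. ∎

For uniqueness, and again in §7, we use the identity
$$\operatorname{Im}K_k(x)=-\frac{k^3}{16\pi^2}\int_{S^2}(I-\omega\omega^T)e^{ik\omega\cdot x}\,d\omega. \tag{8}$$
It follows from $\operatorname{Im}g_k=\frac k{16\pi^2}\int_{S^2}e^{ik\omega\cdot x}d\omega$. Therefore $\operatorname{Im}A_k=-V^*V$, where
$$(Vu)(\omega)=\frac{k^{3/2}}{4\pi}(I-\omega\omega^T)\int_\Omega e^{-ik\omega\cdot x}u(x)\,dx$$
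takes values in the space $L^2_t(S^2)$ of tangential fields. The next lemma is classical.

**Lemma 9.** *The operator $B$ is injective if $\operatorname{Im}\varepsilon$ is positive definite almost everywhere. It is also injective if $\Omega$ is Lipschitz and $\varepsilon$ is a positive constant.*

*Proof.* Let $BE=0$ and $w=(\varepsilon-1)E$. The imaginary part of $\langle BE,w\rangle=0$ gives
$$\operatorname{Im}\langle\varepsilon E,E\rangle+\|Vw\|^2=0.$$
This settles the first case.

In the second case, extend $E$ to $\mathbb R^3$ as $-(\frac13+\mathcal K_k)w$. This is a radiating solution of $\operatorname{curl}\operatorname{curl}E=k^2\varepsilon E$, with $\varepsilon=1$ outside $\Omega$, and its far field is zero. By Rellich's lemma [CK] it vanishes on the unbounded component of $\mathbb R^3\setminus\partial\Omega$.

If $E$ vanishes on one side of a piece of $\partial\Omega$, then it solves a constant-coefficient Helmholtz equation across that piece. By analyticity it vanishes on the component on the other side. Hence $E=0$. ∎

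## 5. Error estimates: proof of Theorem 3

We may assume $\varepsilon\ne1$, the other case being immediate. We use (3). Theorem 2 and Lemma 9 give stability. All constants below are uniform over plane waves. Let $U_r=\{x:\operatorname{dist}(x,\partial\Omega)<r\}$, and let
$$\mathcal E=f+(\tfrac13+\mathcal K_k)u$$
be the total field on $\mathbb R^3$.

**Step 1: regularity.** We claim that
$$\|\mathcal E\|_{L^2(U_r)}^2\le Cr\quad(r\le1),\qquad\|u^y-u\|^2\le C|y|. \tag{9}$$

Let $\mathcal S\varphi=\int_{\partial\Omega}g_0(\cdot-y)\varphi(y)\,dS(y)$ be the single layer potential. We use two published facts.

* For $\varphi\in L^2(\partial\Omega)$, the interior and exterior nontangential maximal functions of $\nabla\mathcal S\varphi$ have $L^2(\partial\Omega)$ norm at most $C\|\varphi\|$. The interior normal derivative is $(\frac12+\mathcal N)\varphi$, where $\mathcal N$ is the Neumann–Poincaré operator [V].
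* The operator $\mu-\mathcal N$ is invertible on $L^2(\partial\Omega)$ for real $\mu$ with $|\mu|>\frac12$ [EFV]. If $\partial\Omega$ is $C^1$, this holds for all complex $\mu\notin[-\frac12,\frac12]$. Indeed, $\mathcal N$ is then compact [FJR], and its eigenvalues lie in that interval by Green's identity.

Put $\Phi=f+\rho*u$. By (7), $\Phi\in H^1_{\rm loc}$. Also $\operatorname{div}\Phi=0$, since $(\Delta+k^2)g_k=\Delta g_0$. Equation (3) reads $(\lambda-A_0)u=P\Phi$.

Let $\nu$ be the outer normal and let $\mu=\lambda-\frac16$, which lies outside $[-\frac12,\frac12]$. Solve $(\mu-\mathcal N)\varphi=\Phi\cdot\nu$ and set
$$\tilde u=(1-\varepsilon)(\Phi+\nabla\mathcal S\varphi)1_\Omega.$$
This field is divergence-free in $\Omega$, and its normal trace is $(1-\varepsilon)(\mu+\frac12)\varphi=\varphi$. Hence $(\frac13+\mathcal K_0)\tilde u=\nabla\mathcal S\varphi$, and so $(\lambda-A_0)\tilde u=P\Phi$. Since $\lambda\notin\sigma(A_0)$, we conclude that $\tilde u=u$ and $\mathcal E=\Phi+\nabla\mathcal S\varphi$. The trace inequality for $\Phi$ and the maximal function bound now give the first estimate in (9).

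In $\Omega$ we have $(\Delta+k^2\varepsilon)u=0$. Caccioppoli's inequality on dyadic layers along the boundary gives
$$\int_{\Omega\setminus U_r}|\nabla u|^2\le C\sum_{j\ge0}(2^jr)^{-2}\,2^jr\le C/r.$$
To bound $\|u^y-u\|^2$ for small $r=|y|$, use the first estimate in (9) on $U_{2r}$ and this gradient bound elsewhere. For large $|y|$ the bound is trivial. This proves (9).

**Step 2: the field error.** Both $\Omega_h\setminus\Omega$ and $\Omega\setminus\Omega_h$ lie in $U_h$. So (9) gives $\|P_hu-u\|\le Ch^{1/2}$. Moreover, any $v$ with $\|v-u\|\le Ch^{1/2}$ satisfies
$$\|v^{hm}-v\|\le C(h|m|)^{1/2}\qquad(m\in\mathbb Z^3). \tag{10}$$

Put $L=\lambda-\mathcal K_k$ and $\mathcal E_{\rm out}=(1-1_\Omega)\mathcal E$. The operator $L$ is bounded when restricted to a fixed ball. By the definition of $\mathcal E$ and Lemma 7,
$$Lu=f-\mathcal E_{\rm out}\ \text{ on }\mathbb R^3,\qquad\lambda-T_{h,k}=P_h(L-D_h)P_h+O(h)\ \text{ on }X_h. \tag{11}$$
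With $v=P_hu$ this gives
$$(\lambda-T_{h,k})v-f_h=P_hL(v-u)-P_h\mathcal E_{\rm out}-P_hD_hv+O(h).$$
Each term is $O(h^{1/2})$, by (9), (10) and Lemma 7(a). Stability yields $\|u_h-u\|\le Ch^{1/2}$.

**Step 3: the amplitude error.** Let $f'=p'e^{-ik\omega\cdot x}$ be another plane wave, let $u'$ be the corresponding exact solution, and put $v'=P_hu'$. We use the bilinear pairing $(v,w)=\int v\cdot w$, for which $L$ is symmetric. Lemma 7(a) and (10) give
$$(D_hu_h,v')=-\tfrac12\sum_m\big(D(m)(u_h^{hm}-u_h),\,(v')^{hm}-v'\big)=O(h).$$
Outside $\Omega$, the fields $u_h$ and $v'$ are supported in $U_h$ and have norm $O(h^{1/2})$. So (9) and (11) give
$$\begin{aligned}(Lu_h,v')&=(f,v')+O(h),&\qquad(Lu,v')&=(f,v')+O(h),\\(u_h,Lu')&=(u_h,f')+O(h),&(u,Lu')&=(u,f').\end{aligned}$$
It follows that
$$(u-u_h,f')=\big(L(u_h-u),\,v'-u'\big)+O(h)=O(h).$$
Replacing $(u_h,f')$ by its Riemann sum costs another $O(h)$. Since $p'\perp\omega$ was an arbitrary unit vector, this proves the amplitude estimate. ∎

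## 6. Spectral pollution: proof of Theorem 4

**Outside $J$.** The operator $A_k$ is a compact perturbation of $A_0$. By the analytic Fredholm theorem, its spectrum outside $[-\frac13,\frac23]$ consists of isolated eigenvalues of finite algebraic multiplicity.

For $z\notin J$ put $Y_h(z)=(z-T_h)^{-1}$ and $Y(z)=(z-A_0)^{-1}$. We have $\|Y_h(z)\|\le1/\operatorname{dist}(z,J)$. Also $Y_h\to Y$ and $Y_h^*\to Y^*$ strongly, locally uniformly in $z$. By Lemma 7(b), $Y_hR_h\to YR$ and $Y_hR_hY_h\to YRY$ in norm.

Now $z-T_{h,k}=(z-T_h)(I-Y_hR_h)$. So on any compact set disjoint from $J\cup\sigma(A_k)$, this operator is invertible for small $h$, and
$$(z-T_{h,k})^{-1}-Y_h=(I-Y_hR_h)^{-1}Y_hR_hY_h\longrightarrow(z-A_k)^{-1}-Y$$
uniformly in norm. Integrate around a small circle centred at a point of $\sigma(A_k)\setminus J$. The terms $Y_h$ and $Y$ contribute nothing. So the Riesz projections converge in norm, and their ranks eventually agree.

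**On $J$.** We combine a Szegő argument with a perturbation argument for eigenvalue distributions, in the spirit of [GS]. Let $N=\#Z_h\sim|\Omega|h^{-3}$, and let $\Pi$ be the projection onto $\ell^2(Z_h;\mathbb C^3)$. Then
$$\|(I-\Pi)\mathcal T\Pi\|_{HS}^2=\sum_{j\ne0}\|K_0(j)\|_{HS}^2\ \#\{m\in Z_h:m+j\notin Z_h\}=o(N).$$
Indeed, $K_0(j)$ is square summable, each count is at most $N$, and for fixed $j$ the count is $o(N)$ because $|\partial\Omega|=0$.

By telescoping and the Cauchy–Schwarz inequality,
$$\operatorname{tr}(\Pi\mathcal T\Pi)^l=\operatorname{tr}(\Pi\mathcal T^l\Pi)+o(N)\qquad(l\ge1).$$
Hence the normalized eigenvalue counting measures of $T_h|_{X_h}$ converge weakly to the probability measure
$$\phi\longmapsto\frac1{3(2\pi)^3}\int_{[-\pi,\pi]^3}\operatorname{tr}\phi(F(\tau))\,d\tau.$$
Its support is $\sigma(\mathcal T)=J$.

Kahan's inequality [K] states that if $H$ is a Hermitian matrix with eigenvalues $t_j$ and $X$ is any matrix, then the eigenvalues $z_j$ of $H+X$ can be ordered so that $\sum|z_j-t_j|^2\le2\|X\|_{HS}^2$. Since $\|R_h\|_{HS}^2=o(N)$, the counting measures of $T_{h,k}|_{X_h}$ have the same limit. So each neighbourhood of a point of $J$ contains at least $cN$ eigenvalues for small $h$.

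The two parts, together with $\sup_h\|T_{h,k}\|<\infty$, give Hausdorff convergence. For $\lambda\in J$, the smallest singular value of $\lambda-T_{h,k}$ on $X_h$ is at most the distance from $\lambda$ to the spectrum, which tends to zero. This is instability for $\varepsilon\in\Sigma$. ∎

The Main Theorem follows from Theorem 2, Lemma 9 and Theorem 4.

## 7. The unstable range: proof of Theorem 5

Let $V_h:X_h\to L^2_t(S^2)$ be the Riemann sum version of $V$. The right side of (8) equals $-\frac{k^3}{6\pi}I$ at $x=0$. So (RR) gives exactly
$$\operatorname{Im}T_{h,k}=-V_h^*V_h. \tag{12}$$

The map $V_h$ is injective. Indeed, if $V_hu=0$, then $\sum_nK_k(x-x_n)u_n$ has zero far field. By Rellich's lemma and analyticity it vanishes away from the points $x_n$. Its leading singularity at $x_n$ is $K_0(x-x_n)u_n$, and $K_0(x)$ is an invertible matrix. So $u_n=0$.

By (12), every eigenvalue of $T_{h,k}|_{X_h}$ therefore has negative imaginary part. This proves unique solvability for real $\varepsilon$.

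**(a)** For $\operatorname{Im}z\ge0$ define the scattering matrix
$$S_h(z)=I-2iV_h(z-T_{h,k})^{-1}V_h^*.$$
At the value $z=\lambda$ from (3), $S_h-I$ is the integral operator with kernel $\frac{ik}{2\pi}\mathcal A_h$. Expanding the square and using (12) gives
$$\|S_h(z)g\|^2=\|g\|^2-4\operatorname{Im}z\,\|(z-T_{h,k})^{-1}V_h^*g\|^2.$$
So $S_h$ is analytic and contractive in the upper half-plane, and isometric on the real axis.

Suppose $T_{h,k}^*w=zw$ with $0\ne w\in X_h$. Then $\operatorname{Im}z>0$ and $(z-T_{h,k})w=2iV_h^*V_hw$. Hence
$$S_h(z)V_hw=0,\qquad V_hw\ne0. \tag{13}$$

Write $S_n=S_{h_n}$ and consider the closed sets
$$J_N=\{\lambda\in J:\|S_n(\lambda)-S_N(\lambda)\|\le\tfrac12\text{ for all }n\ge N\}.$$
We claim that each has empty interior. Otherwise, let $\lambda_0$ be an interior point of $J_N$ and put $U=S_N(\lambda_0)$. On a small interval around $\lambda_0$ we have $\|S_n-U\|\le\frac34$ for all $n\ge N$. On the rest of $\mathbb R$ we have $\|S_n-U\|\le2$. The Poisson formula then gives
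$$\|S_n(z)-U\|\le\tfrac78\qquad(n\ge N)$$
in an upper half-disc centred at $\lambda_0$ that does not depend on $n$.

By Theorem 4, for large $n$ this half-disc contains an eigenvalue $z$ of $T_{h_n,k}^*$. Since $U$ is an isometry, (13) gives $\|S_n(z)-U\|\ge1$. This contradiction proves the claim.

If $\mathcal A_{h_n}$ converges in $L^2(S^2\times S^2)$, then $S_n(\lambda)$ converges in norm, so $\lambda$ lies in the meagre set $\bigcup_NJ_N$. The map $\varepsilon\mapsto\lambda$ is a homeomorphism of $\Sigma$ onto $J\setminus\{-\frac13\}$. This proves (a).

**(b)** Put
$$u_h(z)=(z-T_{h,k})^{-1}f_h,\qquad\psi_h(z)=V_hu_h(z),\qquad m_h(z)=\langle u_h(z),f_h\rangle.$$
Define $u,\psi,m$ in the same way from $A_k$, $V$ and $Pf$. For $\operatorname{Im}z>0$ the resolvents have norm at most $1/\operatorname{Im}z$. So Lemma 7 gives $\psi_h(z)\to\psi(z)$ and $m_h(z)\to m(z)$ there.

By Lemma 9 and the Fredholm alternative, $\psi$ and $m$ extend analytically across $\mathcal O=\mathbb R\setminus[-\frac13,\frac23]$. This set corresponds to $\varepsilon\in(0,\infty)\setminus\{1\}$.

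By (12), $-\operatorname{Im}m_h=\|\psi_h\|^2$ on $\mathbb R$. Likewise $-\operatorname{Im}m=\|\psi\|^2$ on $\mathcal O$. The function $m_h$ is rational, has its poles in the lower half-plane, and is asymptotic to $\|f_h\|^2/z$ at infinity. Hence $-\operatorname{Im}m_h$ is the Poisson integral of the measure $\|\psi_h(\lambda)\|^2d\lambda$, and this measure has mass $\pi\|f_h\|^2$.

It follows that the rational functions $\psi_h$ are bounded in the Hardy space $H^2$ of the upper half-plane. Since they converge pointwise there, their boundary values converge weakly to those of $\psi$ in $L^2(\mathbb R;L^2_t(S^2))$.

Moreover, every vague limit of the measures $\|\psi_h\|^2d\lambda$ has Poisson integral $-\operatorname{Im}m$. By Stieltjes inversion it equals $\|\psi\|^2d\lambda$ on $\mathcal O$. So on each compact interval in $\mathcal O$ the $L^2$ norms converge.

Weak convergence and convergence of norms give strong convergence on such intervals. Finally, $\mathcal A_h(\cdot,\eta)p=-k^{1/2}\psi_h(\lambda)$, and the change of variable from $\lambda$ to $\varepsilon$ proves (b). ∎
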